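\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\pl}{pl}
\DeclareMathOperator{\spn}{span}

\title{List-Decodability Does Not Imply Proximity Gaps:\\ Tight Bounds for General Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code $C\subset\F_q^n$ has a \emph{proximity gap} at radius $\delta$ if every line either lies within distance $\delta$ of $C$ or has only a few points that do. For Reed--Solomon codes, subspace design codes and the standard random ensembles, such gaps have followed list-decoding bounds at the same radius. For general linear codes, the known implication loses a square root: list-decodability at radius $1-R$ gives a proximity gap only up to radius $1-\sqrt R$.

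We show that this loss is necessary. For every rate $R$ and every large finite field, we construct linear codes that achieve list-decoding capacity, with list size $O(1/\eta)$ at radius $1-R-\eta$, and have no proximity gap at radius $1-\sqrt R+\eta$. One point of a line is $(1-R-\eta)$-far from the code, while \emph{all} the others are close. The block length can be quasi-polynomial in $\log q$, so no error bound of the form $\mathrm{poly}(n)/q$ is possible.

The same method shows that the one-and-a-half Johnson bound is tight at every minimum distance. In particular, proximity gaps can fail inside the unique decoding radius. For curves of any fixed degree, we determine the worst-case error exponent of list-decodable linear codes. It is a step function of the radius.
\end{abstract}

\section{Introduction}

Code-based proof systems often test several words $u_0,\dots,u_\ell\in\F_q^n$ at once, by checking that a random point of the curve $u(z)=\sum_{j=0}^\ell u_jz^j$ is close to a linear code $C$. The soundness of this step rests on the following property, in which $\Delta$ is relative Hamming distance.

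\begin{definition}[Proximity Gap]
A linear code $C\subset\F_q^n$ has an $(\ell,\delta,\eps)$ \emph{proximity gap} if the following holds for every curve $u$ of degree at most $\ell$ and every $\delta'\le\delta$. If $\Delta(u(z),C)\le\delta'$ for more than $\eps q$ values of $z\in\F_q$, then $\Delta(u(z),C)\le \delta'$ for all $z\in\F_q$.
\end{definition}

The radius $\delta$ governs the number of queries that a verifier makes. The error $\eps$ is usually made small by enlarging the field. One therefore asks for the largest $\delta$ at which $\eps=\mathrm{poly}(n)/q$.

For specific codes, the answer has tracked list-decoding. Reed--Solomon codes of rate $R$ have proximity gaps up to the Johnson radius $1-\sqrt R$ \cite{bciks}. Over prime fields, both list-decoding and proximity gaps are now known up to the capacity $1-R$ \cite{bcpzz,jer}. Subspace design codes and several random ensembles also reach capacity \cite{gg}. Goyal, Guruswami, Sun and Wootters \cite{ggsw} showed that the error for these ensembles is polynomial in $\ell$, by treating curve-decodability as a local property alongside list-decodability.

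Each of these proofs uses more about the code than its list size. For an arbitrary linear code, two results are known for lines.
\begin{itemize}
\item Relative distance $1-R$ gives a proximity gap up to the \emph{one-and-a-half Johnson} radius $1-R^{1/3}$ \cite{bgks,bcgm}.
\item List-decodability at radius $1-R$ gives a proximity gap up to radius $1-\sqrt R$ \cite{gcxk}.
\end{itemize}
Can the square root be removed? If it could, every list-decoding theorem would yield a proximity gap at the same radius, and every linear code would have one up to its Johnson radius. These two properties are the subjects of the grand challenges of the Proximity Prize; see the survey \cite{abf}. A weaker question, relevant to Ligero-type protocols, is whether every linear code has a proximity gap up to half of its minimum distance \cite{ahiv,dp}.

\subsection{Our Contributions}

We answer both questions in the negative and show that both radii above are optimal. Throughout, let
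\[
n_0(q):=\exp\bigl((\ln\ln q)^5\bigr).
\]

\begin{theorem}[Capacity Without Proximity Gaps]\label{thm:line}
For every $R\in(0,1)$ there is a constant $c$ with the following property. Fix $\eta\in(0,1-R)$. For every sufficiently large prime power $q$ and every $n\ge n_0(q)$, there are a linear code $C\subset\F_q^n$ of dimension $\lceil Rn\rceil$ and words $u_0,u_1\in\F_q^n$ such that
\begin{enumerate}
\item $C$ is $(1-R-\eta,\,c/\eta)$ list-decodable;
\item $\Delta(u_0+zu_1,C)\le1-\sqrt R+\eta$ for every $z\ne0$;
\item $\Delta(u_0,C)\ge1-R-\eta$.
\end{enumerate}
\end{theorem}

The list size has the same order as for a random linear code, and the error $1-1/q$ is as large as it can be. The theorem covers prime fields as well as binary fields. It allows $q$ to be as large as $\exp(\exp((\ln n)^{1/5}))$, which exceeds every quasi-polynomial in $n$. Some upper bound on $q$ is necessary, since a line with a far point has at most $2^n$ close points. Proposition~\ref{prop:short} gives a variant with $2^{n^{\Omega(1)}}$ close points.

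Our second result settles what minimum distance alone can guarantee.

\begin{theorem}[The Threshold for a Given Distance]\label{thm:dist}
Fix $\ell\ge1$ and $R\in(0,1)$.
\begin{enumerate}
\item Fix $\eta\in(0,1-R)$. For every sufficiently large $q$ and every $n\ge n_0(q)$, there are a linear code $C\subset\F_q^n$ of dimension $\lceil Rn\rceil$ and relative distance at least $1-R-\eta$, and a degree-$\ell$ curve $u$, with
\[
\Delta(u(z),C)\le1-R^{\frac1{\ell+2}}+\eta\quad\text{for all }z\neq0,\qquad
\Delta(u(0),C)\ge1-R^{\frac{\ell+1}{\ell+2}}-\eta .
\]
\item Fix $\delta<1-R^{1/(\ell+2)}$. Every linear code of relative distance at least $1-R$ has an $(\ell,\delta,\mathrm{poly}(n)/q)$ proximity gap.
\end{enumerate}
\end{theorem}

Part (2) is known \cite{bgks,bcgm} and is stated for comparison. For lines, the radius $1-R^{1/3}$ is less than half the distance as soon as $R>\sqrt5-2$. As $R\to1$, it tends to one third of the distance. Thus the Roth--Z\'emor bound of one third of the distance (see \cite{dp}) cannot be raised to any larger constant fraction, even if the error is allowed to be $\mathrm{poly}(n)/q$.

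Finally, we determine what list-decodability implies for curves. Here the positive direction also needs a new bound.

\begin{theorem}[The Error Exponent for List-Decodable Codes]\label{thm:curve}
Fix $\ell\ge1$ and $R,\delta\in(0,1)$. Suppose that $(1-\delta)^{\rho+1}<R<(1-\delta)^\rho$ for an integer $\rho\ge1$, and put
\[
\theta:=\min\Bigl\{1,\ \max\Bigl\{0,\ \frac{\ell+1}{\rho}-1\Bigr\}\Bigr\}.
\]
Fix a sufficiently small $\eta>0$.
\begin{enumerate}
\item Every $(1-R-\eta,L)$ list-decodable linear code in $\F_q^n$ has an $(\ell,\delta,\eps)$ proximity gap with $\eps q=O(n^{\ell+1}L)\cdot q^{\theta}$.
\item Fix $0<\theta'<\theta$. For every sufficiently large $q$ and every $n\ge n_0(q)$, there are a $(1-R-\eta,O(1/\eta))$ list-decodable linear code of dimension $\lceil Rn\rceil$ in $\F_q^n$ and a degree-$\ell$ curve that has at least $q^{\theta'}$ points within distance $\delta$ of the code and a point at distance at least $1-R-\eta$. If $\theta=1$, the curve can be chosen to have $q-1$ points within distance $\delta$.
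\end{enumerate}
\end{theorem}

Since $n_0(q)=q^{o(1)}$, the exponent $\theta$ is exact. A capacity-achieving code is therefore guaranteed error $\mathrm{poly}(n)/q$ only up to radius $1-R^{1/(\ell+1)}$. It is guaranteed a nontrivial error only up to radius $1-R^{1/\lfloor(\ell+3)/2\rfloor}$. Both radii tend to zero as $\ell$ grows, whereas the ensembles in \cite{gg,ggsw} keep a radius near $1-R$ for every $\ell$.

Our upper bounds hold for the stronger property of mutual correlated agreement. So the same thresholds apply to it, and to correlated agreement, which lies between the two notions.

\subsection{Techniques: Codes Whose Light Words Are Sums of Few Atoms}\label{sec:tech}

\noindent\textbf{A Small-Field Example.}
Suppose first that $q$ is much smaller than $n$. For each $z\ne0$, choose a random word $e_z$ in which each coordinate is set to zero with probability $\alpha$. Call these words \emph{atoms}, and let
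\[
C=\Bigl\{\sum_z\lambda_ze_z:\ \sum_z\lambda_z=\sum_z\lambda_zz=0\Bigr\}.
\]
Modulo $C$, the atoms lie on a line $u_0+zu_1$. A combination of $j$ atoms vanishes on about an $\alpha^j$ fraction of the coordinates. It takes one atom to represent a point $z\ne0$ of the line, two to represent $u_0$, and three to represent a nonzero codeword. The corresponding agreements are $\alpha$, $\alpha^2$ and $\alpha^3$. We will see that large lists also appear only at agreement $\alpha^2$. These are the ratios that we want.

This example has fewer than $n$ close points, so it is consistent with error $\mathrm{poly}(n)/q$. When $q\gg n$, the atoms satisfy many linear relations, and random atoms would span all of $\F_q^n$. We need superpolynomially many atoms whose span contains no light words except the obvious ones.

\medskip\noindent\textbf{Our Approach: Seeds and Tensor Powers.}
We start from a \emph{seed}, which is a large set $V$ of sparse Boolean vectors such that every subspace of $\spn V$ of moderately large dimension has large support. The atoms are the tensor powers $v^{\otimes t}$ for $v\in V$. Consider a tensor in their span. If its fibers span a large space, then it has many nonzero slices, and it is heavy by induction on $t$. If they span a small space, then the quadratic equations satisfied by $V$ force it to be a combination of few atoms.

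To build a seed in any characteristic, we use random parity checks with small coefficients. On a sparse Boolean vector these checks take few values, so the syndrome can be recorded in a shorter sparse Boolean vector. Repeating this gives exactly one seed vector for each element of any efficiently decidable set $A\subset\F_q$.

\medskip\noindent\textbf{Putting It Together.}
Each symbol of the final code is a random linear function of a random subset of the tensor coordinates. This reproduces the agreements $\alpha^j$ of the small-field example. We then add a random linear code to reach rate $R$. List-decodability reduces to a question about random erasures, which we answer with the sunflower lemma.

\subsection{Related Works}

\noindent\textbf{Limitations of proximity gaps.}
The closest earlier example is due to Ben-Sasson, Goldberg, Kopparty and Saraf \cite{bgks}. For the full-length Reed--Solomon code of rate $1/8$ in characteristic two, they give a line with $q-1$ close points at the one-and-a-half Johnson radius. There $q=n$, so the example is compatible with error $\mathrm{poly}(n)/q$, which in fact holds by \cite{bciks}. Li, Xing, Yuan and Zhu \cite{lxyz} give examples between half the distance and the Johnson radius for algebraic geometry codes, which are long compared with their fields.

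Other limitations for Reed--Solomon codes appear in \cite{bchks,cs,kkh}. The works \cite{bchks,cs,gyxk} connect failures of list-decoding to failures of correlated agreement, which is the converse of our question. We know of no earlier example with superpolynomially many close points at a radius where all lists are small.

\medskip\noindent\textbf{Origins of the tools.}
Seeds are relatives of the locally dense codes of Dumer, Micciancio and Sudan \cite{dms}. Separating tensors of low and high rank by their weight comes from hardness reductions for minimum distance \cite{ak,bglr}. Random matrices with small entries serve a similar purpose over the reals in \cite{bglr}. Recursive encoding of syndromes goes back to Spielman \cite{spielman}, and our sampling step is a form of distance amplification \cite{abnnr}. The partition argument in Lemma~\ref{lem:enc} is that of Chen and Zhang \cite{cz}.

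\subsection{Discussion and Open Problems}

Our codes are designed as counterexamples, and our constants are large. The results do not decide the prize challenges for Reed--Solomon codes. They show that no argument using only linearity, distance and list size can give proximity gaps at the list-decoding radius. They also show that protocols analyzed from list-decodability alone, such as that of Bloemen and Garreta (see the account in \cite{yz}), rely on a hypothesis that does not supply a proximity gap at the same radius. Three questions remain.
\begin{itemize}
\item Does Theorem~\ref{thm:line} hold with $n=O(\log q)$?
\item Can the list size $c/\eta$ be lowered to meet the generalized Singleton bound, including its constant?
\item Can a Reed--Solomon code in small characteristic have small lists but no proximity gap with error $\mathrm{poly}(n)/q$?
\end{itemize}

\section{Preliminaries}

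We write $\F=\F_q$ and let $p$ be its characteristic. A code is $(\delta,L)$ \emph{list-decodable} if every Hamming ball of relative radius $\delta$ contains at most $L$ codewords.

\subsection{Mutual Correlated Agreement}

\begin{definition}[Mutual Correlated Agreement (MCA), \cite{whir}]
Let $C\subset\F^n$ be linear and let $u(z)=\sum_{j=0}^\ell u_jz^j$. Call $z\in\F$ \emph{$\delta$-bad} for $u$ if there is a set $S\subset[n]$ with $|S|\ge(1-\delta)n$ such that $u(z)|_S\in C|_S$, but $u_j|_S\notin C|_S$ for some $j$. The code has $(\ell,\delta,\eps)$ \emph{MCA} if every such curve has at most $\eps q$ points that are $\delta$-bad.
\end{definition}

Let $\delta'\le\delta$. If some point of a curve is at distance more than $\delta'$ from $C$, then each of its $\delta'$-close points is $\delta$-bad. Hence MCA implies a proximity gap with the same parameters.

\subsection{Subsets of the Field}

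The degree $\ell$ is fixed, and $\nu(z):=(1,z,\dots,z^\ell)$. Any $\ell+1$ distinct vectors $\nu(z)$ are linearly independent. So, for $A\subset\F$, every nonzero word of
\[
\Rel(A):=\Bigl\{\lambda\in\F^A:\sum_{z\in A}\lambda_z\nu(z)=0\Bigr\}
\]
has at least $\ell+2$ nonzero entries.

\begin{definition}[Spread Sets]
A set $A\subset\F$ is \emph{$(\rho,L_0)$-spread} if every Hamming ball of absolute radius $\rho$ in $\F^A$ contains at most $L_0$ words of $\Rel(A)$.
\end{definition}

If $2\rho\le\ell+1$, then every set is $(\rho,1)$-spread.

Fix a basis $\beta_1,\dots,\beta_e$ of $\F$ over $\F_p$. We represent $z=\sum_i n_i\beta_i$, where $0\le n_i<p$, by the $\lceil\log_2p\rceil$-bit expansions of the $n_i$. Then $z$ is a fixed $\F$-linear combination of its bits. A set $A\subset\F$ has \emph{complexity at most $s$} if a Boolean circuit with at most $s$ nodes (inputs and gates of fan-in two) accepts exactly the strings that represent elements of $A$. For example, $\F\setminus\{0\}$ has complexity $O(\log q)$.

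\subsection{Notations and Conventions}

We write $\wt(v)=|\supp v|$. The support of a subspace is the union of the supports of its elements. For a finite set $\cL$ of words and a set $T$ of coordinates, the \emph{plurality} $\pl(\cL,T)$ is the largest number of words of $\cL$ that have the same restriction to $T$. We put $(x)_+=\max\{x,0\}$.

A \emph{sunflower} is a family of sets whose pairwise intersections all equal one set, the \emph{kernel}. Removing the kernel from its members leaves the disjoint \emph{petals}.

\begin{lemma}[Sunflower Lemma, \cite{er}]\label{lem:sun}
For all $a$ and $j$, every sufficiently large family of distinct sets of size at most $a$ contains a sunflower with $j$ members.
\end{lemma}

\section{Atomic Families}

This section constructs the atoms described in Section~\ref{sec:tech}. Let $K\ge2$ be an integer.

\begin{definition}[Atomic Family]
A \emph{$(K,\ell)$-atomic family} of length $N$ on a set $A\subset\F$ consists of vectors $e_z\in\{0,1\}^N\subset\F^N$, for $z\in A$, of a common weight $w\ge1$, whose span $G$ satisfies the following.
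\begin{itemize}
\item[(A1)] For $z\ne z'$, we have $|\supp e_z\cap\supp e_{z'}|\le w/K^3$.
\item[(A2)] Every $g\in G$ with $\wt(g)<Kw$ is a linear combination of at most $2K$ of the $e_z$.
\item[(A3)] There is a linear map $\psi:G\to\F^{\ell+1}$ with $\psi(e_z)=\nu(z)$ for all $z\in A$.
\end{itemize}
\end{definition}

\begin{theorem}[Short Atomic Families]\label{thm:atomic}
Let $s=2^J$ with $4\le s\le q$. Every nonempty $A\subset\F$ of complexity at most $s$ has a $(K,\ell)$-atomic family of length $N=\exp(O_{K,\ell}(J^4\log J))$.
\end{theorem}

\subsection{From Seeds to Atomic Families}

Suppose that $[M]$ is partitioned into $w_0$ blocks. A vector in $\F^M$ is \emph{one-hot} if in every block one entry is $1$ and the others are $0$. The one-hot vectors are the common zeros of polynomials of degree at most two: each block sums to $1$, and any two distinct coordinates in a block have product $0$.

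\begin{definition}[Seed]
Let $D\ge1$ be an integer. A nonempty set $V\subset\F^M$ of one-hot vectors is a \emph{$(K,D)$-seed} if
\begin{itemize}
\item[(S1)] every one-hot vector in $\spn V$ belongs to $V$; and
\item[(S2)] every subspace $U\subset\spn V$ has $|\supp U|\ge w_0\min\{\dim U/D,\ 2K\}$.
\end{itemize}
\end{definition}

For a seed $V$, let $G^{(t)}=\spn\{v^{\otimes t}:v\in V\}$. For $g\in G^{(t)}$, let $U(g)\subset\spn V$ be the span of the fibers $g(\cdot,i_2,\dots,i_t)$.

\begin{lemma}[Low-Rank Tensors]\label{lem:lowrank}
If $g\in G^{(t)}$, $\dim U(g)\le r$ and $t\ge r+2$, then $g$ is a linear combination of at most $2^r$ tensors $v^{\otimes t}$ with $v\in V$.
\end{lemma}

\begin{proof}
Write $g=\sum_{v\in V}c_vv^{\otimes t}$ and $U=U(g)$. For a polynomial $P$ in $M$ variables, put $\Phi(P)=\sum_vc_vP(v)$. The entries of $g$ are the values of $\Phi$ on the monomials of degree $t$.

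Let $h$ be a linear form that vanishes on $U$. If $P$ is a monomial of degree $t-1$, then $\Phi(hP)$ is the value of $h$ on a fiber of $g$, which is zero. The same holds whenever $\deg P\le t-1$. Indeed, we may homogenize $P$ using the sum of the coordinates in one block, which equals $1$ on $V$.

Choose $I\subset[M]$ such that restriction to $I$ is an isomorphism $U\to\F^I$, and let $\pi$ be its inverse. Each linear form $y_i-\pi(y_I)_i$ vanishes on $U$. If $\deg P\le t$, then $P(y)-P(\pi(y_I))$ is a sum of products of these forms with polynomials of degree at most $t-1$. Hence
\begin{equation}\label{eq:moments}
\Phi(P)=\sum_vc_vP(\pi(v_I))=\sum_{b\in\{0,1\}^I}\mu_bP(\pi(b)),\qquad\text{where }\mu_b:=\sum_{v:\,v_I=b}c_v .
\end{equation}
In particular, $g=\sum_b\mu_b\pi(b)^{\otimes t}$.

It remains to show that $\pi(b)\in V$ whenever $\mu_b\ne0$. Let $\chi_b(y_I)$ be the multilinear polynomial that equals $1$ at $b$ and $0$ elsewhere on $\{0,1\}^I$. Let $Q$ be any of the polynomials that define the one-hot vectors. Then $\Phi(Q\chi_b)=0$, because $Q$ vanishes on $V$. As $\deg(Q\chi_b)\le r+2\le t$, equation \eqref{eq:moments} gives $\mu_bQ(\pi(b))=0$. So $\pi(b)$ is one-hot, and it lies in $V$ by (S1).
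\end{proof}

\begin{lemma}[Tensoring a Seed]\label{lem:tensor}
Let $V\subset\F^M$ be a $(K,D)$-seed, and let $\zeta$ be a linear form that is injective on $V$. Then $\zeta(V)$ has a $(K,\ell)$-atomic family of length $M^t$, where $t=O(\ell+KD^2\log(2D))$.
\end{lemma}

\begin{proof}
Put $r=2KD$ and $t_0=2D(r+1)\ge r+2$. By (S2), distinct $v,v'\in V$ have $\wt(v-v')\ge w_0/D$, so they differ in at least $w_0/(2D)$ blocks. Thus, for $t\ge t_0$,
\begin{equation}\label{eq:overlap}
|\supp v^{\otimes t}\cap\supp v'^{\otimes t}|\le\Bigl(1-\frac1{2D}\Bigr)^tw_0^t\le2^{-r-1}w_0^t .
\end{equation}
It follows that a combination of exactly $j\le2^r$ of these tensors, with nonzero coefficients, has weight at least $jw_0^t/2$.

Let $d_tw_0^t$ be the minimum weight of a nonzero element of $G^{(t)}$, with $d_0=1$. For $g\in G^{(t)}$, each slice $g(i,\cdot,\dots,\cdot)$ lies in $G^{(t-1)}$, and it is nonzero exactly when $i\in\supp U(g)$. Hence
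\begin{equation}\label{eq:slices}
\wt(g)\ge|\supp U(g)|\cdot d_{t-1}w_0^{t-1}.
\end{equation}
Together with (S2), this gives $d_t\ge D^{-t}$ for all $t$.

Now let $t\ge t_0$ and $g\ne0$. If $\dim U(g)\le r$, then $\wt(g)\ge w_0^t/2$ by Lemma~\ref{lem:lowrank} and the remark after \eqref{eq:overlap}. Otherwise, $\wt(g)\ge2Kd_{t-1}w_0^t$ by \eqref{eq:slices} and (S2). Thus $d_t\ge\min\{1/2,\,2Kd_{t-1}\}$, and so $d_t\ge1/2$ for all $t\ge t_1:=t_0+\lceil t_0\log_2D\rceil$.

Take $t=\max\{\ell,t_1+1\}$, $w=w_0^t$ and $e_{\zeta(v)}=v^{\otimes t}$. Property (A1) follows from \eqref{eq:overlap}, since $2^{2K+1}\ge K^3$. If $\dim U(g)>r$, then $\wt(g)\ge Kw$. So a word of weight less than $Kw$ is a combination of $j\le2^r$ atoms with $jw/2<Kw$, which proves (A2). Finally, let $\sigma$ be the sum of the coordinates in one block. For $j\le\ell$, the value $\zeta(v)^j=\zeta(v)^j\sigma(v)^{t-j}$ is a linear function of $v^{\otimes t}$. This proves (A3).
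\end{proof}

\subsection{Constructing Seeds}

Let $2\le s\le q$. There are sets $\Gamma,\Gamma^+\subset\F$ with $|\Gamma|\ge s$ and $|\Gamma^+|\le s^2$ such that every sum of at most $s$ elements of $\Gamma$ lies in $\Gamma^+$. If $p\ge s$, take $\Gamma=\{0,\dots,s-1\}$ and let $\Gamma^+$ be the image of $\{0,\dots,s^2-1\}$. If $p<s$, let $\Gamma=\Gamma^+$ be a smallest additive subgroup of size at least $s$.

\begin{lemma}[Parity Checks with Small Entries]\label{lem:checks}
Let $K'\ge1$ and $1\le s'\le s$ be integers, and put $B=s^{8K'}$. There is a matrix $H$ with entries in $\Gamma$, with $2K's'$ rows and $s'B$ columns, such that every subspace $U\subset\ker H$ satisfies
\[
|\supp U|\ge s'\min\{\dim U/12,\ K'\}.
\]
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly from $\Gamma$. Fix $a\le K's'$ columns and reveal them in order. A subspace of dimension at most $a$ contains at most $|\Gamma|^a$ vectors with entries in $\Gamma$. So, conditioned on the earlier columns, each column lies in their span with probability at most $s^{-K's'}$. The probability that more than $12a/s'$ of the columns do so is at most $2^as^{-12K'a}$.

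There are at most $s^{(1+8K')a}$ choices of $a$ columns, and $\sum_{a\ge1}(2s^{1-4K'})^a\le\sum_{a\ge1}4^{-a}<1$. Hence there is an $H$ for which any $a\le K's'$ columns have a kernel of dimension at most $12a/s'$. If $|\supp U|\le K's'$, apply this to the columns in $\supp U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atomic}]
Pad the circuit for $A$ so that it has exactly $s$ nodes. Put $K'=2K(J+1)$, $B=s^{8K'}$ and $s_j=s/2^j$. For $0\le j<J$, let $H_j$ be given by Lemma~\ref{lem:checks} with $s'=s_j$. For each $z\in A$ we define one-hot vectors $y_0,\dots,y_J$, where $y_j$ has $s_j$ blocks of size $B$.

The vector $y_0$ has a block for each node of the circuit, and it records the computation on $z$. The block of an input records its bit. The block of a gate records its two incoming bits.

Given $y_j$, the syndrome $H_jy_j$ has $2K's_j=4K's_{j+1}$ entries, all in $\Gamma^+$. Split it into $s_{j+1}$ groups of $4K'$ entries. Each group takes at most $s^{8K'}=B$ values, so it can be recorded in one block under a fixed labeling. These blocks form $y_{j+1}$. Reading off the labels is a linear map $H'_j$, independent of $z$, with
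\begin{equation}\label{eq:link}
H_jy_j=H'_jy_{j+1}.
\end{equation}
Let $v_z$ consist of $2^j$ copies of $y_j$ for each $j=0,\dots,J$. It has $w_0=(J+1)s$ blocks and length $M=w_0B$. We claim that $V=\{v_z:z\in A\}$ is a $(K,12(J+1))$-seed.

\medskip\noindent\emph{Property (S1).}
Every vector in $\spn V$ satisfies the linear equations that hold on $V$. In particular:
\begin{itemize}
\item the copies of each level are equal;
\item coordinates that no $v_z$ uses are zero;
\item the bit that a gate records for a wire equals the value of the node feeding that wire, where each side is a linear form in one block; and
\item equation \eqref{eq:link} holds for all $j<J$.
\end{itemize}
If the vector is one-hot, its level $0$ is therefore a consistent computation. The computation accepts, because the rejecting states of the output node are unused. Each later level is determined by the previous one through \eqref{eq:link}. So the vector is some $v_z$.

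\medskip\noindent\emph{Property (S2).}
Let $U\subset\spn V$. Consider the vectors of $U$ that vanish on all levels after $j$, and let $W_j$ be their projection to one copy of level $j$. Then $\sum_j\dim W_j=\dim U$. For $j<J$, equation \eqref{eq:link} gives $W_j\subset\ker H_j$, and so
\[
|\supp W_j|\ge s_j\min\{\dim W_j/12,\ K'\}.
\]
This also holds for $j=J$, since $s_J=1$. Counting all the copies, we get
\[
|\supp U|\ge s\sum_{j=0}^J\min\Bigl\{\frac{\dim W_j}{12},K'\Bigr\}\ge w_0\min\Bigl\{\frac{\dim U}{12(J+1)},2K\Bigr\}.
\]

The bits of $z$ are linear functions of $v_z$, so there is a linear form $\zeta$ with $\zeta(v_z)=z$. Apply Lemma~\ref{lem:tensor}. We have $\log M=O_K(J^2)$ and $t=O_{K,\ell}(J^2\log J)$, which gives the stated length.
\end{proof}

\section{From Atomic Families to List-Decodable Codes}

We now turn an atomic family on $A$ into a code and a curve whose close points are the elements of $A$.

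\begin{theorem}[Transfer Theorem]\label{thm:transfer}
Fix $R,\alpha,\eta\in(0,1)$ and integers $1\le\rho\le\ell$ and $L_0\ge1$. There are constants $K$ and $\kappa$ with the following property. Suppose that $q\ge\kappa$, that $A\subset\F$ has at least $\ell+1$ elements and a $(K,\ell)$-atomic family of length $N$, and that $n\ge\kappa N$. Then there are a linear code $C\subset\F^n$ of dimension $\lceil Rn\rceil$ and a degree-$\ell$ curve $u$ such that
\begin{enumerate}
\item $\Delta(u(z),C)\le1-\alpha+\eta$ for $z\in A$;
\item $\Delta(u(z),C)\ge1-\max\{R,\alpha^{\ell+1}\}-\eta$ for $z\notin A$;
\item $C$ has relative distance at least $1-\max\{R,\alpha^{\ell+2}\}-\eta$;
\item if $A$ is $(\rho,L_0)$-spread and $\alpha^{\rho+1}\le R$, then $C$ is $(1-R-\eta,\,c/\eta)$ list-decodable, where $c$ depends only on $R,\alpha,\rho,L_0$.
\end{enumerate}
\end{theorem}

\subsection{Lists Under Random Erasures}

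The next lemma is the combinatorial core of part (4). Distances in it are absolute.

\begin{lemma}[Erasure Lemma]\label{lem:erasure}
For $\alpha\in(0,1)$ and integers $\rho,L_0\ge1$, there is a constant $c_0$ with the following property. Let $Y$ be a finite set, and let $T\subset Y$ omit each element independently with probability $\alpha$. Let $\cL\subset\F^Y$ have at most $L_0$ words in every ball of radius $\rho$. Suppose that, for some $\eta\in(0,1)$,
\begin{equation}\label{eq:hered}
\E\,\pl(\cL',T)\ge(\alpha^{\rho+1}+\eta)|\cL'|\qquad\text{for all }\cL'\subset\cL .
\end{equation}
Then $|\cL|\le c_0/\eta$.
\end{lemma}

\begin{proof}
We allow the center of a ball to use a symbol $*\notin\F$. Replacing $*$ by a field element does not increase any distance, so the bound $L_0$ holds for these centers too.

\medskip\noindent\emph{Step 1: a ball of radius $\rho+1$ contains at most $2L_0/\eta$ words of $\cL$.}
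Let $\cL'$ be the set of words at distance exactly $\rho+1$ from a center $y$. Consider words of $\cL'$ with a common restriction to $T$. If that restriction is $y|_T$, then $T$ misses the $\rho+1$ coordinates where each of them differs from $y$. Otherwise they share a symbol that differs from $y$. Changing $y$ at that coordinate puts them all in a ball of radius $\rho$. Therefore
\[
\E\,\pl(\cL',T)\le\alpha^{\rho+1}|\cL'|+L_0,
\]
and \eqref{eq:hered} gives $|\cL'|\le L_0/\eta$. At most $L_0$ further words are closer to $y$.

\medskip
The \emph{majority} of three words has, at each coordinate, the symbol that occurs at least twice, or $*$ if there is none. Put $\sigma=\alpha^{\rho+1}$.

\medskip\noindent\emph{Step 2: there is $n_1=n_1(\alpha,\rho)$ such that any $n_1$ words of $\cL$ include four, each within distance $\rho+1$ of the majority of the other three.}
Choose an integer $d$ with $\alpha^d\le\sigma^2/2$. Suppose that $\cL'\subset\cL$ consists of $j$ words at pairwise distance more than $d$. The number of ordered pairs of them that agree on $T$ is at least $\pl(\cL',T)^2$. Taking expectations and using \eqref{eq:hered}, we get $\sigma^2j^2\le j+\alpha^dj^2$, so $j\le2/\sigma^2$.

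By taking a maximal separated subset of the $n_1$ words, we find that at least $\sigma^2n_1/2$ of them are within distance $d$ of a single word $x^0$. To each such word $x$, associate the set
\[
\{i:x_i\ne x^0_i\}\ \sqcup\ \{(i,x_i):x_i\ne x^0_i\},
\]
of size at most $2d$. If $n_1$ is large, Lemma~\ref{lem:sun} gives $4+\lceil1/(\sigma(1-\alpha))\rceil$ words whose sets form a sunflower.

At each coordinate, either these words are pairwise distinct, or all but at most one of them agree. So any three of them have the same majority $y$, and no two of them share a symbol that differs from $y$. Let $\cL'$ be those at distance at least $\rho+2$ from $y$. As in Step 1, $\E\,\pl(\cL',T)\le\alpha\sigma|\cL'|+1$. By \eqref{eq:hered}, $|\cL'|\le1/(\sigma(1-\alpha))$. At least four words remain, as claimed.

\medskip\noindent\emph{Step 3.}
Choose distinct words of $\cL$ one at a time, each at distance more than $\rho+1$ from the majority of every three earlier ones. By Step 2, the process stops with fewer than $n_1$ words. The rest of $\cL$ is then covered by at most $n_1^3$ balls of radius $\rho+1$. By Step 1, $|\cL|\le n_1+2n_1^3L_0/\eta$.
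\end{proof}

\subsection{The Random Encoder}

Let $c_0$ be given by Lemma~\ref{lem:erasure}, and put
\[
c=2+\frac{4c_0}{(1-\alpha)R^2},\qquad L=\lfloor c/\eta\rfloor+1 .
\]
Choose $\xi>0$ with $\xi\le\eta/(4L^2)$ and $2\xi<1-\max\{R,\alpha\}$. Then choose $K$ with
\[
K\ge\max\{2L,\ell+2\},\qquad L^3\alpha^K\le1,\qquad\alpha^{K/(K-1)}\ge\alpha-\xi .
\]
Let $e_z,w,G,\psi$ be the data of the atomic family. Put $k=\lceil Rn\rceil-\dim\ker\psi$, which is positive when $\kappa$ is large. Define $\tau\in(0,1)$ by
\begin{equation}\label{eq:tau}
(1-\tau)^{(1-1/K)w}=\alpha,
\end{equation}
and let $T\subset[N]$ contain each element independently with probability $\tau$.

Draw independent copies $T_1,\dots,T_n$ of $T$, and independent uniform $a_{ij}\in\F$ and $b_i\in\F^k$. A \emph{message} is a pair $(g,m)\in G\times\F^k$. Its encoding is
\[
\Enc(g,m)_i=\sum_{j\in T_i}a_{ij}g_j+\langle b_i,m\rangle,\qquad i\in[n].
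\]

\begin{lemma}\label{lem:enc}
If $\kappa$ is large enough, then with positive probability all of the following hold.
\begin{itemize}
\item[(P1)] For every $\cL\subset G$ with $1\le|\cL|\le L$, the average $\frac1n\sum_i\pl(\cL,T_i)$ is within $\xi$ of $\E\,\pl(\cL,T)$.
\item[(P2)] For every $g\in G$, at most $\xi n$ indices $i$ have both $g|_{T_i}\ne0$ and $\Enc(g,0)_i=0$.
\item[(P3)] Let $y\in\F^n$, and take at most $L$ messages whose second components take $t+1$ distinct values. For each such value $m$, let $S_m$ be the set of $i$ such that one of these messages $(g,m)$ has $\Enc(g,m)_i=y_i$. Then $\sum_m|S_m|\le n+t(R+\xi)n$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $T\mapsto\pl(\cL,T)$ is determined by the supports of the pairwise differences in $\cL$. So there are at most $L2^{NL^2}$ such functions. By Hoeffding's inequality, (P1) fails with probability at most $2L2^{NL^2}e^{-2\xi^2n/L^2}$. Given the $T_i$, a union bound over $g$ and sets of indices shows that (P2) fails with probability at most $q^N2^nq^{-\xi n}$.

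For (P3), fix the $T_i$ and the $a_{ij}$. Consider a set of at most $L$ messages, together with subsets $P_1,\dots,P_n$ of it. Let $d\ge1$ be the affine dimension of the second components of all these messages. Let $d_i$ be the same quantity for $P_i$, with $d_i=0$ if $P_i$ is empty. Requiring that the messages in $P_i$ have equal $i$-th symbols is an affine system of rank $d_i$ in $b_i$. So all $n$ requirements hold with probability at most $q^{-\sum_id_i}$.

The requirements are unchanged if we translate all second components. Up to translation, there are at most $L\,q^{NL+d(k+L)}2^{Ln}$ choices of the messages and subsets for each $d$. Recall that $k\le Rn+1$. Hence, except with probability at most $L^22^{Ln}q^{NL+L+1-\xi n}$, whenever all the requirements hold we have
\begin{equation}\label{eq:design}
\sum_id_i\le d(R+\xi)n .
\end{equation}
For large $\kappa$, the three failure probabilities sum to less than one.

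We now deduce (P3). Put $I_i=\{m:i\in S_m\}$. It suffices to show that $\sum_i(|I_i|-1)_+\le t(R+\xi)n$, and we do so by induction on $t$. The case $t=0$ is trivial. For $t\ge1$, choose an affine basis $m_0,\dots,m_d$ among the $t+1$ values. Put a value in part $j$ if $j$ is least such that it lies in the affine span of $m_0,\dots,m_j$. Values from distinct parts are affinely independent. So $I_i$ meets at most $d_i+1$ parts, where $P_i$ is the set of messages whose $i$-th symbol is $y_i$. Therefore
\[
(|I_i|-1)_+\le d_i+\sum_{\text{parts }Q}(|I_i\cap Q|-1)_+ .
\]
Sum over $i$, and apply \eqref{eq:design} and the induction hypothesis for each part. The claim follows, since $d+\sum_Q(|Q|-1)=t$.
\end{proof}

\subsection{Proof of the Transfer Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix an encoder that satisfies Lemma~\ref{lem:enc}, and let $C=\Enc(\ker\psi\times\F^k)$. The map $\psi$ is onto, since $|A|\ge\ell+1$. Choose preimages $g_0,\dots,g_\ell$ of the standard basis, and put $u_j=\Enc(g_j,0)$. Then
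\begin{equation}\label{eq:coset}
u(z)+C=\{\Enc(g,m):\psi(g)=\nu(z),\ m\in\F^k\},
\end{equation}
and $\Delta(u(z),C)$ is the least relative weight in this coset.

We record three facts.
\begin{itemize}
\item[(a)] If $m\ne0$, then $\Enc(g,m)$ has at most $(R+\xi)n$ zeros. This is (P3) for the messages $(0,0)$ and $(g,m)$, with $y=0$.
\item[(b)] The fraction of zeros in $\Enc(g,0)$ is within $2\xi$ of $(1-\tau)^{\wt(g)}$. This follows from (P1) for $\{0,g\}$, together with (P2).
\item[(c)] Let $Y\subset A$ with $|Y|\le2KL$. The \emph{private part} of $z\in Y$ is the set of coordinates of $\supp e_z$ that lie in no other $\supp e_{z'}$ with $z'\in Y$. By (A1) and $K\ge2L$, it has size at least $(1-1/K)w$.
\end{itemize}

\noindent\emph{Parts (1)--(3).}
For $z\in A$, the word $\Enc(e_z,0)$ lies in \eqref{eq:coset}. By (b), its fraction of zeros is at least $\alpha^{K/(K-1)}-2\xi\ge\alpha-\eta$. This proves (1).

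Suppose that $g\in G$ is not a combination of fewer than $j$ atoms, where $j\le\ell+2$. By (A2) and (c), $\wt(g)\ge j(1-1/K)w$. By (b) and \eqref{eq:tau}, $\Enc(g,0)$ then has at most $(\alpha^j+2\xi)n$ zeros. Since any $\ell+1$ of the vectors $\nu(z)$ are independent, we may take $j=\ell+1$ when $\psi(g)=\nu(z)$ with $z\notin A$. We may take $j=\ell+2$ when $g$ is a nonzero element of $\ker\psi$. Together with (a), this proves (2) and (3). It also shows that $\Enc$ is injective on $\ker\psi\times\F^k$, so $\dim C=\lceil Rn\rceil$.

\medskip\noindent\emph{Part (4).}
Suppose that $L$ codewords each agree with a word $y$ on at least $(R+\eta)n$ coordinates. Group their messages into \emph{clusters} according to the second component $m$. By (P3),
\[
\sum_m\bigl(|S_m|-(R+\xi)n\bigr)\le n .
\]
Every term is at least $\eta n/2$, so there are at most $2/\eta$ clusters. Two codewords in the same cluster agree on at most $(\alpha^{\ell+2}+2\xi)n\le(\alpha R+2\xi)n$ coordinates. A cluster with more than one member therefore has $|S_m|\ge(2R+2\eta-\alpha R-2\xi)n$, and its term is at least $(1-\alpha)Rn$. So there are at most $1/((1-\alpha)R)$ such clusters.

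Fix a cluster, and let $\cL\subset\ker\psi$ be the set of its first components. By (P2), outside at most $L^2\xi n$ indices $i$, members with equal $i$-th symbols agree on $T_i$. By (P1), every $\cL'\subset\cL$ then satisfies
\begin{equation}\label{eq:cluster}
\E\,\pl(\cL',T)\ge(R+\eta-L^2\xi-\xi)|\cL'|\ge(R+\eta/2)|\cL'| .
\end{equation}

Join $g,g'\in\cL$ by an edge if $\wt(g-g')<Kw$. Words in different components of this graph agree on $T$ with probability at most $\alpha^K$. So a set with one word from each component has expected plurality at most $1+L^3\alpha^K\le2$. By \eqref{eq:cluster}, there are at most $2/R$ components.

Fix a component and a word $g^*$ in it. Apply (A2) to the edges of a spanning tree. This gives a set $Y\subset A$ with $|Y|\le2KL$ such that each word of the component has the form
\[
g=g^*+\sum_{z\in Y}\lambda^g_ze_z .
\]
The vectors $\lambda^g$ are distinct. They lie in $\Rel(A)$, because $\psi(g-g^*)=0$. As $A$ is spread, at most $L_0$ of them lie in any ball of radius $\rho$.

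Let $T'$ be the set of $z\in Y$ whose private part meets $T$. If $g$ and $g'$ agree on $T$, then $\lambda^g$ and $\lambda^{g'}$ agree on $T'$. The private parts are disjoint. So, by (c) and \eqref{eq:tau}, $T'$ omits the elements of $Y$ independently, each with probability at most $\alpha$. Raising these probabilities to $\alpha$ can only increase expected pluralities. Since $R\ge\alpha^{\rho+1}$, inequality \eqref{eq:cluster} gives the hypothesis \eqref{eq:hered} for the vectors $\lambda^g$, with $\eta/2$ in place of $\eta$. By Lemma~\ref{lem:erasure}, the component has at most $2c_0/\eta$ words.

Adding up,
\[
L\le\frac2\eta+\frac1{(1-\alpha)R}\cdot\frac2R\cdot\frac{2c_0}\eta=\frac c\eta,
\]
which contradicts the choice of $L$.
\end{proof}

\section{Tight Bounds on Proximity Gaps}

It remains to choose $A$ and to prove the matching upper bounds. If $A$ has complexity $(\log q)^{O(1)}$, then Theorem~\ref{thm:atomic} applies with $J=O(\log\log q)$ and gives $\ln N=o((\ln\ln q)^5)$. For such a set, Theorem~\ref{thm:transfer} therefore applies whenever $q$ is large and $n\ge n_0(q)$.

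\subsection{Lines and Minimum Distance}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Apply Theorem~\ref{thm:transfer} with $\ell=\rho=L_0=1$, $\alpha=\sqrt R$ and $A=\F\setminus\{0\}$. This set is $(1,1)$-spread, because $2\rho\le\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(1)]
Apply parts (1)--(3) of Theorem~\ref{thm:transfer} with $\alpha=R^{1/(\ell+2)}$ and $A=\F\setminus\{0\}$.
\end{proof}

If we accept fewer close points, a seed with a single level suffices, and the length becomes polynomial in $\log q$.

\begin{proposition}[Shorter Codes]\label{prop:short}
Fix $R\in(0,1)$ and $\eta\in(0,1-R)$. There is a constant $\kappa'$ such that, for large $q$ and all $n\ge(\log q)^{\kappa'}$, there are a $(1-R-\eta,O_R(1/\eta))$ list-decodable linear code of dimension $\lceil Rn\rceil$ in $\F^n$ and a line with the following property. For a set of between $q^{1/16}$ and $\sqrt q$ parameters, the line is within distance $1-\sqrt R+\eta$ of the code. For all other parameters, it is at distance at least $1-R-\eta$.
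\end{proposition}

\begin{proof}
Take $K$ from Theorem~\ref{thm:transfer}, with the parameters used for Theorem~\ref{thm:line}. Let $s$ be the largest power of two for which $B=s^{16K}$ satisfies $B^s\le\sqrt q$. By maximality, $B^{4s}>\sqrt q$. Take $H$ from Lemma~\ref{lem:checks} with $s'=s$ and $K'=2K$. The $B^s$ one-hot vectors have at most $B^{s/2}$ syndromes. Let $V$ be a largest class of them with a common syndrome, so that $|V|\ge B^{s/2}\ge q^{1/16}$.

On $\spn V$, all block sums equal one linear form $\sigma$, and $Hy$ is $\sigma(y)$ times the common syndrome. This gives (S1). Let $U\subset\spn V$ have dimension $d$. If $\sigma$ vanishes on $U$, then $U\subset\ker H$. Otherwise $|\supp U|\ge s$, and $U\cap\ker H$ has dimension at least $d-1$. In both cases $|\supp U|\ge s\min\{d/13,2K\}$, so $V$ is a $(K,13)$-seed.

The elements $2^j\beta_i$ with $j\ge0$ and $2^{j+1}\le p$ have distinct subset sums, and there are at least $\frac12\log_2q\ge s\log_2B$ of them. Assign them to the bits of the $s$ positions that a one-hot vector selects. This gives a linear form that is injective on one-hot vectors. Lemma~\ref{lem:tensor} now yields an atomic family of length $(sB)^{O(1)}=(\log q)^{O(1)}$, and we apply Theorem~\ref{thm:transfer}.
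\end{proof}

\subsection{Curves}

When $2\rho>\ell+1$, the set $A$ has to be thinned out.

\begin{lemma}[Large Spread Sets]\label{lem:spread}
Fix $1\le\rho\le\ell$ and $0<\theta'<\min\{1,(\ell+1)/\rho-1\}$. There is a constant $L_0$ such that, for all large $q$, there is a $(\rho,L_0)$-spread set $A\subset\F$ of complexity $(\log q)^{O(1)}$ with $q^{\theta'}\le|A|<q$.
\end{lemma}

\begin{proof}
Let $a\ge0$ and $t\ge1$ satisfy $a+t\le\rho$. Let $\phi$ be a linear functional on the polynomials in $\F[Z]$ of degree at most $\ell-a$. Say that a $t$-element set $P\subset\F$ \emph{represents} $\phi$ if there are nonzero $y_z$ with $\phi(f)=\sum_{z\in P}y_zf(z)$ for all $f$.

We claim that at most $q^{(2t+a-\ell-1)_+}$ sets of size $t$ represent $\phi$. If $P$ does, then the monic polynomial $f=\prod_{z\in P}(Z-z)$ satisfies
\[
\phi(Z^if)=0\qquad\text{for }0\le i\le\ell-a-t .
\]
Express $\phi$ through one representing set. Vandermonde's determinant then shows that these linear conditions have rank $\min\{t,\ell-a-t+1\}$ on the polynomials of degree less than $t$. This bounds the number of monic solutions as claimed.

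Put $\gamma=\min\{1-\theta',\ \ell+1-\rho(1+\theta')\}>0$ and $j=\lceil(\ell+2)/\gamma\rceil$. Let $A_0$ consist of the first $\lceil2q^{\theta'}\rceil$ field elements in lexicographic order. Let $h$ be a uniformly random polynomial of degree less than $\rho j$, and put $A=h^{-1}(A_0)$. This set has complexity $(\log q)^{O(1)}$. The events $z\in A$ are $\rho j$-wise independent, and each has probability at most $3q^{\theta'-1}$. By Chebyshev's inequality, $q^{\theta'}\le|A|<q$ with probability $1-o(1)$.

By the choice of $\gamma$,
\[
q^{(2t+a-\ell-1)_+}\,(3q^{\theta'-1})^t\le3^\rho q^{-\gamma}.
\]
So the probability that, for some $a$, $t$ and $\phi$, the set $A$ contains $j$ disjoint $t$-element sets representing $\phi$ is at most $\rho^2q^{\ell+1}(3^\rho q^{-\gamma})^j=o(1)$. Fix an $A$ of the right size for which this does not occur.

Suppose that a ball of radius $\rho$ contains more than $L_0$ words of $\Rel(A)$. Subtracting them from the center gives distinct vectors $y\in\F^A$ of weight at most $\rho$, all with the same value of $\sum_zy_z\nu(z)$. Their supports are distinct, because $\rho<\ell+2$. If $L_0$ is large, Lemma~\ref{lem:sun} gives $j$ of these supports, of equal size, that form a sunflower. Let $Y$ be its kernel and put $a=|Y|$. On polynomials of degree at most $\ell-a$, the functional
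\[
\phi(f)=\sum_zy_z\,f(z)\prod_{z'\in Y}(z-z')
\]
does not depend on which $y$ is used. Each of the $j$ disjoint petals represents it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}(2)]
Since $\theta>0$, we have $\rho\le\ell$. Put $\alpha=R^{1/(\rho+1)}>1-\delta$, and assume that $\eta\le\alpha-(1-\delta)$. If $\theta=1$, then $2\rho\le\ell+1$, and we take $A=\F\setminus\{0\}$. Otherwise we take $A$ from Lemma~\ref{lem:spread}. Now apply Theorem~\ref{thm:transfer}, noting that $\alpha^{\ell+1}\le\alpha^{\rho+1}=R$.
\end{proof}

\subsection{Matching Upper Bounds}

We do not optimize the dependence on $n$ below. Better bounds are known for part (1) \cite{bgks,bcgm}, and for part (2) with $\ell=1$ and $\rho=2$ \cite{gcxk}.

\begin{proposition}[MCA for Arbitrary Linear Codes]\label{prop:upper}
Let $C\subset\F^n$ be linear, and let $A$ be the set of $\delta$-bad points of a degree-$\ell$ curve. Let $\sigma,\eta\in(0,1)$, and put $P=\ell(n+1)^{\ell+1}$.
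\begin{enumerate}
\item If $C$ has relative distance at least $1-\sigma$ and $(1-\delta)^{\ell+2}\ge\sigma+\eta$, then $|A|\le(\ell+2)P/\eta$.
\item If $C$ is $(1-\sigma,L)$ list-decodable and $(1-\delta)^\rho\ge\sigma+\eta$ for an integer $1\le\rho\le\ell+1$, then
\[
|A|\le\frac{4\rho PL}{\eta}\,q^{(\ell+1)/\rho-1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C^+=C+\spn\{u_0,\dots,u_\ell\}$. For each $z\in A$, choose $x_z\in u(z)+C$ that vanishes on a set witnessing that $z$ is bad. Its full zero set $S_z$ is also a witness. By interpolation, at most $\ell$ bad points have the same set $S_z$.

The vectors of a subspace of dimension at most $\ell+1$ have at most $(n+1)^{\ell+1}$ distinct zero sets. Indeed, each zero set is determined by a basis of the coordinate functionals that it indexes. Hence such a subspace contains $x_z$ for at most $P$ points $z\in A$.

Draw $z_1,\dots,z_j$ independently and uniformly from $A$, where $j\le\ell+2$, and let $S=\bigcap_iS_{z_i}$. The vectors $x_{z_i}$ are linearly dependent with probability at most $jP/|A|$. By convexity, $\E|S|\ge(1-\delta)^jn$. So if $(1-\delta)^j\ge\sigma+\eta$, then $|S|>\sigma n$ with probability at least $\eta$.

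Let $C^+_S$ be the space of words in $C^+$ that vanish on $S$. It contains every $x_{z_i}$. If no nonzero codeword vanishes on $S$, then $\dim C^+_S\le\ell+1$.

For (1), take $j=\ell+2$. Whenever $|S|>\sigma n$, the $x_{z_i}$ are dependent. Hence $\eta\le(\ell+2)P/|A|$.

For (2), we may assume that $q>\max\{L,2n\}$ and $|A|\ge2\rho P/\eta$, since otherwise the bound is immediate. No nonzero codeword has $\sigma n$ or more zeros, because its $q$ multiples would lie in one ball. Take $j=\rho$. At least $\eta|A|^\rho/2$ tuples have $|S|>\sigma n$ and independent $x_{z_i}$. For each of them, at least $(1-n/q)q^\rho\ge q^\rho/2$ vectors in the span of the $x_{z_i}$ have zero set exactly $S$.

Such a vector determines $S$, and hence the space $C^+_S$, which has dimension at most $\ell+1$. It therefore arises from at most $P^\rho$ tuples. On the other hand, each coset of $C$ has at most $L$ words with $\sigma n$ or more zeros, so $C^+$ has at most $Lq^{\ell+1}$ such words. Thus
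\[
\frac{\eta\,|A|^\rho q^\rho}{4P^\rho}\le Lq^{\ell+1},
\]
which implies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(2) and Theorem~\ref{thm:curve}(1)]
For the first statement, apply Proposition~\ref{prop:upper}(1) with $\sigma=R$ and $\eta=(1-\delta)^{\ell+2}-R$. The second is trivial if $\theta=1$. Otherwise, assume that $R+2\eta\le(1-\delta)^\rho$. Apply Proposition~\ref{prop:upper}(2) with $\sigma=R+\eta$ and with $\min\{\rho,\ell+1\}$ in place of $\rho$. In both cases we obtain MCA, and hence a proximity gap.
\end{proof}

\end{document}
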